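\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\w}{\wedge}
\newcommand{\tp}[1]{{}^t\!#1}
\newcommand{\bs}{\mathbf{s}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{An Integrating Factor for Parabolic Monge-Amp\`ere Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McMillan characterized the second-order parabolic equations of Monge-Amp\`ere
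type by the vanishing of certain contact invariants. I give an elementary proof
of his theorem. When the invariants vanish, one block of the Hessian of the
equation is a closed 1-form, and integrating it gives a factor that turns the
equation into a linear combination of minors. This replaces the inductive
construction and the representation theory of the original proof. The same setup
gives a short proof of his criterion for evolutionary form, without assuming
analyticity.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this paper is to give a short proof of McMillan's
characterization of parabolic equations of Monge-Amp\`ere type
\cite[Theorem~4.3]{M}. To a scalar second-order parabolic equation in $n+1$
variables he attaches a family of contact invariants. He shows that certain of
their components vanish exactly when the equation is the prolongation of a
quasi-parabolic Monge-Amp\`ere system. His proof builds the defining
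$(n+1)$-form one degree at a time, removing each obstruction with an exact
sequence of representations that is obtained from the Littlewood-Richardson rule
and branched to $\mathrm{SO}(n)$. The cases $n=1,2$ are referred to Bryant and
Griffiths \cite{BG} and Clelland \cite{Cl}.

The tool used here is an integrating factor. Solve the equation for one second
derivative, $p_{11}=f$, and form the Hessian of $\frac12 f$ with respect to
$p_{12},\dots,p_{1n}$. This symmetric matrix can be read as a 1-form in the
variables $p_{\alpha\beta}$, $\alpha,\beta\ge2$. If the invariants vanish, it
equals $d\log\mu$ for a function $\mu$, and $\mu\,(p_{11}-f)$ is a linear
combination of minors. For example, $p_{11}=(1+p_{12}^2)/p_{22}$ gives the form
$dp_{22}/p_{22}$ and the factor $\mu=p_{22}$. All degrees are obtained at once,
with no exactness statement to prove.

The closest earlier work concerns \emph{completely exceptional} equations.
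Boillat \cite{Bo} identified these with Monge-Amp\`ere equations; I know his note
through the accounts in \cite{GMM,Mo}. Gutt, Manno and Moreno \cite{GMM} state
exceptionality in terms of the symbol, as in Proposition~\ref{prop:factor}
below, and study it through a BGG resolution. Ferapontov, Kruglikov and Novikov
\cite{FKN} prove that it characterizes Monge-Amp\`ere equations in every
dimension, using Spencer's formal theory and a representation-theoretic
computation of prolongations. So the statement of Proposition~\ref{prop:factor}
is known, and what I offer is its proof. That proof starts from the classical
two-variable equations \eqref{eq:2d}, whose travelling wave reading is in
\cite{FKN}. A closed 1-form also appears there, among the compatibility
conditions in three variables. Lemma~\ref{lem:minors} is classical (see Ball,
Currie and Olver \cite{BCO}), and the case $n\ge3$ of Lemma~\ref{lem:time}
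follows McMillan's argument. Both are proved here. Apart from linear algebra and
calculus, only the theorems of Frobenius and Pfaff \cite{BCGGG} are assumed.

In Section~\ref{sec:systems}, I realize a parabolic system as a family of
hypersurfaces of symmetric matrices. In Section~\ref{sec:invariants}, the
invariants are identified with second derivatives of a defining function.
Section~\ref{sec:MA} contains the integrating factor and the proof of the main
theorem, Theorem~\ref{thm:main}. Section~\ref{sec:Goursat}, which is not needed
for it, treats McMillan's criterion for evolutionary form.

\section{Parabolic Systems}\label{sec:systems}

Everything is smooth and local, and $n\ge2$ except in Remark~\ref{rem:n=1}. The
indices $a,b,c$ run from $0$ to $n$, the spatial indices $i,j,k,l$ run from $1$
to $n$, and repeated indices are summed.

\begin{definition}[\cite{M}]
A \emph{parabolic system} is an exterior differential system $(M,\I)$ of
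dimension $2n+2+(n+1)(n+2)/2$ that has, locally, a \emph{parabolic coframing}.
This is a spanning set of 1-forms $\theta,\theta_a,\omega^a,\pi_{ab}=\pi_{ba}$
such that $\theta,\theta_a$ generate $\I$ as a differential ideal,
\[
 d\theta\equiv-\theta_a\w\omega^a,\qquad
 d\theta_a\equiv-\phi_a^b\w\theta_b-\pi_{ab}\w\omega^b \pmod{\theta}
\]
for some 1-forms $\phi_a^b$, and $\pi_{ii}\equiv0$ modulo
$\J=\{\theta,\theta_a,\omega^a\}$.
\end{definition}

By Pfaff's theorem $\J$ is Frobenius, and a multiple of $\theta$ is a contact
form on the leaf space $N$. Rescale $\theta,\omega^a,\pi_{ab}$ by
$\lambda,\lambda,\lambda^{-1}$ so that $\theta$ itself descends; this affects
none of the conditions of Theorem~\ref{thm:main}. Since $\theta$ spans the
derived system of $\{\theta,\theta_a\}$, the ideal $\I$ determines $N$ and its
contact distribution $C$.

Let $X$ be the fiber of $M\to N$ over $y$. On $X$, the forms $\theta_a,\omega^a$
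are functions with values in the fixed space $C_y^*$, where they form a
symplectic basis. Write $\delta$ for their differential along $X$. Restricting
$\phi$ and $\pi$ to $X$, we have
\begin{equation}\label{eq:frame}
 \delta\theta_a=-\phi_a^b\,\theta_b-\pi_{ab}\,\omega^b,\qquad
 \delta\omega^a=-\sigma^{ab}\,\theta_b+\phi^a_b\,\omega^b
\end{equation}
for some 1-forms $\sigma^{ab}=\sigma^{ba}$. The first equation is the structure
equation, and the second holds because $\theta_a\w\omega^a$ is constant. The
coefficient of $\theta_b$ in $\delta^2\theta_a=0$ gives
\begin{equation}\label{eq:MC}
 d\phi_a^b+\phi_a^c\w\phi_c^b+\pi_{ac}\w\sigma^{cb}=0\qquad\text{on }X.
\end{equation}

Each point of $X$ determines the Lagrangian plane $\theta_a=0$ in $C_y$. To
introduce coordinates, take a \emph{contact coframing} of $N$: forms
$\theta,\eta^a,\eta_a$ with $d\theta\equiv-\eta_a\w\eta^a\pmod\theta$, such that
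the $\eta^a$ are independent on the planes in question. For instance, one may
pull back $\omega^a,\theta_a$ along a section of $M\to N$. The planes are then
given by
\[ \hat\theta_a:=\eta_a-p_{ab}\eta^b=0,\qquad P=(p_{ab})\text{ symmetric}, \]
and modulo $\theta$,
\begin{equation}\label{eq:BS}
 (\theta_a)=B\,(\hat\theta_a),\qquad
 (\omega^a)=\tp{B}^{-1}(\eta^a)+S\,(\theta_a),
\end{equation}
with $B$ invertible and $S$ symmetric. Differentiating the first equation along
$X$ and comparing with \eqref{eq:frame},
\begin{equation}\label{eq:piphi}
 \pi=B\,dP\,\tp{B},\qquad \phi=-dB\,B^{-1}-\pi S\qquad\text{on }X.
\end{equation}
Thus $(y,P)$ embeds $M$ as a hypersurface $F(y,P)=0$, on which $\I$ is the
contact system $\{\theta,\hat\theta_a\}$. Let $F'$ be the symmetric matrix with
$dF=\tr(F'dP)$ for fixed $y$. The relation $\pi_{ii}=0$ on $X$ becomes
\begin{equation}\label{eq:symbol}
 F'=\rho\,\tp{B}EB\quad\text{on }M,\qquad E=\diag(0,1,\dots,1),\quad\rho\ne0.
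\end{equation}
Conversely, every choice of $B$ and $S$ satisfying \eqref{eq:symbol} gives a
parabolic coframing, once $\pi$ is transformed according to \eqref{eq:piphi}.

\section{The Monge-Amp\`ere Invariants}\label{sec:invariants}

Put $\xi_i^0=\phi_i^0$, and let $(\xi_i^j)$ be the symmetric traceless part of
$(\phi_i^j)$. On the fibers, $\xi_i^a=V_i^{abc}\pi_{bc}$. The Monge-Amp\`ere
invariants of \cite[\S3]{M} are the parts of $V$ that cannot be absorbed by a
change of $S$. In particular, the \emph{primary} invariants $V_i^{0j0},V_i^{0jk}$
vanish exactly when some parabolic coframing has $\xi_i^0=0$ on the fibers.

For a real or complex vector $\zeta$, let $D_\zeta$ be the derivative with
respect to $P$ in the constant direction $\zeta\,\tp{\zeta}$. Call a complex
vector $z$ \emph{null} if $z_iz_i=0$.

\begin{lemma}\label{lem:hessian}
Suppose $\xi_i^0=0$ on the fibers. Then $\xi_i^j=V_i^{jkl}\pi_{kl}$ there, where
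$V$ is a symmetric bilinear form on traceless symmetric $n\times n$ matrices. At
a point of $M$, we have $D_\zeta F=0$ if and only if $z=B\zeta$ is null, and then
\[ D_\zeta^2F=-2\rho\,V(z),\qquad V(z):=V_i^{jkl}z_iz_jz_kz_l. \]
\end{lemma}

\begin{proof}
Let $Z,Z'$ be tangent to $X$. Differentiate \eqref{eq:symbol} along $Z$, pair
with $dP(Z')$, and use \eqref{eq:piphi}. This gives the Hessian of $F$ in $P$:
\[
 F''(Z,Z')=-2\rho\,\Bigl(\xi_i^a(Z)\,\pi_{ai}(Z')
           +\tr\bigl(E\,\pi(Z)\,S\,\pi(Z')\bigr)\Bigr).
\]
Both $F''$ and the trace term are symmetric in $Z,Z'$, so $\xi_i^a\w\pi_{ai}=0$.
The first claim follows from Cartan's lemma. Next, $D_\zeta F=\rho\,z_iz_i$. If
this vanishes, then $D_\zeta$ is a complex tangent vector to $X$ with
$\pi(D_\zeta)=z\,\tp{z}$, and the trace term is $(z_iz_i)(\tp{z}Sz)=0$.
\end{proof}

McMillan uses the freedom in $S^{ij}$ to make $V_i^{jkl}$ totally trace-free. His
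condition $V_i^{jkl}\in\mathfrak b_2'$ then says that the totally symmetric part
vanishes, that is, that the harmonic quartic $V(z)$ is zero. A change of $S^{ij}$
alters $V(z)$ only by a multiple of $z_iz_i$, and a harmonic polynomial that
vanishes on null vectors is zero. So, with or without the normalization,
\begin{equation}\label{eq:b2}
 \text{the condition }V_i^{jkl}\in\mathfrak b_2'
 \text{ means that }V(z)=0\text{ for all null }z.
\end{equation}

\begin{lemma}\label{lem:time}
Suppose $\xi_i^0=0$ on the fibers, and if $n=2$ suppose also that $V(z)=0$ for
null $z$. Then, modulo $\theta$, the form $\omega^0$ is a multiple of a form
$\eta^0$ on $N$. In any contact coframing containing such an $\eta^0$, we have
$B_i^0=S^{0a}=0$, and $M$ has an equation $F(y,p_{ij})=0$ free of the $p_{0a}$,
with $(F'_{ij})$ definite.
\end{lemma}

\begin{proof}
By \eqref{eq:frame}, the line of $\omega^0$ is constant along $X$ if
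$\sigma^{0a}=0$. Equation \eqref{eq:MC} with $(a,b)=(i,0)$ reads
\begin{equation}\label{eq:codazzi}
 \pi_{ic}\w\sigma^{c0}=0\qquad(i=1,\dots,n).
\end{equation}
By Cartan's lemma, $\sigma^{0a}$ lies in the span of $\pi_{i0},\dots,\pi_{in}$
for each $i$. If $n\ge3$, the spans for $i=1,2$ meet in $\R\pi_{12}$ and those
for $i=1,3$ meet in $\R\pi_{13}$. Hence $\sigma^{0a}=0$.

If $n=2$, the hypothesis says that the quadratic form $V$ is a multiple of
$\pi_{11}^2+\pi_{12}^2$, so $\xi_i^j=e\,\pi_{ij}$ for a function $e$. Replacing
$\omega^i$ by $\omega^i+e\,\theta_i$ makes $\xi_i^j=0$ and changes neither
$\omega^0$ nor $\xi_i^0$. Now $(\phi_i^j)$ takes values in $\mathfrak{co}(2)$, so
\eqref{eq:MC} gives $z_i\pi_{ic}\w\sigma^{cj}z_j=0$ for $z=(1,\sqrt{-1})$. Put
$\alpha_c=z_i\pi_{ic}$, so that $\alpha_2=-\sqrt{-1}\,\alpha_1$. The last
equation and \eqref{eq:codazzi} give
\begin{align*}
 \alpha_0\w(\sigma^{01}+\sqrt{-1}\,\sigma^{02})&\equiv0\pmod{\alpha_1},\\
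 \alpha_0\w\sigma^{00}+\alpha_1\w(\sigma^{01}-\sqrt{-1}\,\sigma^{02})&=0.
\end{align*}
So the real forms $\sigma^{0a}$ lie in the complex span of $\alpha_0,\alpha_1$,
which contains no nonzero real form. Again $\sigma^{0a}=0$.

Finally, if $\omega^0$ is a multiple of $\eta^0$, then \eqref{eq:BS} gives
$S^{0a}=B_i^0=0$. By \eqref{eq:symbol}, the zeroth row of $F'$ vanishes on $M$
and the spatial block is definite. So $M$ is a graph $p_{11}=f$ with
$\partial f/\partial p_{0a}=0$.
\end{proof}

\section{Monge-Amp\`ere Systems}\label{sec:MA}

\subsection{Quasi-parabolic systems}

Recall the Lefschetz decomposition on a symplectic vector space of dimension $2m$
\cite[Proposition~1.1]{BGG}. Multiplication by the symplectic form is injective
on forms of degree less than $m$, and its image contains all forms of degree
greater than $m$. Each $m$-form is uniquely the sum of a multiple of the
symplectic form and a \emph{primitive} form, one whose product with the
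symplectic form is zero.

\begin{definition}[\cite{M}]
A \emph{Monge-Amp\`ere system} on a contact manifold $(N^{2n+3},\theta)$ is
generated by $\theta$ and an $(n+1)$-form $\Psi$ that is primitive and nowhere
zero on $C=\ker\theta$. It is \emph{quasi-parabolic} if the 1-forms $\alpha$ with
$\alpha\w\Psi\equiv0\pmod\theta$ are spanned by $\theta$ and one further form
$\eta^0$.\footnote{In \cite[Definition~4.2]{M} the congruence is printed modulo
$\theta,d\theta$, where it holds for every $\alpha$. The reading given here is
the one used in the proofs there; compare \cite[Proposition~4.6]{M}.} Its
\emph{prolongation} is the set of Lagrangian planes in $C$ on which $\Psi=0$ and
$\eta^0\ne0$, with the restricted contact system.
\end{definition}

For index sets $I,J$, write $\theta_I$ and $\omega^J$ for wedge products, and let
$\omega_{(J)}$ be the product of the remaining $\omega^a$, signed so that
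$\omega^J\w\omega_{(J)}=\omega^0\w\dots\w\omega^n$. Define $\eta_I$ and
$\eta_{(J)}$ likewise. Below, $I$ and $J$ are always subsets of $\{1,\dots,n\}$
of equal size, and $\det P_{I,J}$ is the corresponding minor of $P$, equal to $1$
when they are empty.

\begin{theorem}\label{thm:main}
For a parabolic system $(M,\I)$ with $n\ge2$, the following conditions, each
understood near every point, are equivalent.
\begin{enumerate}
\item $M$ is equivalent to a neighborhood in the prolongation of a
quasi-parabolic Monge-Amp\`ere system.
\item For some parabolic coframing, there is a form
\[
 \Upsilon\equiv\theta_i\w\omega_{(i)}
   +\sum_{|I|=|J|>1}A_{I,J}\,\theta_I\w\omega_{(J)}\pmod\theta
\]
with $d\Upsilon\equiv0\pmod{\theta,d\theta,\Upsilon}$.
\item The primary Monge-Amp\`ere invariants vanish and
$V_i^{jkl}\in\mathfrak b_2'$.
\item In some contact coframing of $N$, the system $M$ is given by an equation
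\[ \Phi(y,P)=\sum A_{I,J}(y)\det P_{I,J}=0 \]
with $(\Phi'_{ij})$ definite on $M$.
\end{enumerate}
\end{theorem}

McMillan's theorem is the equivalence of (1), (2) and (3). The substance lies in
the implication from (3) to (4), which rests on the next two results.

\subsection{The integrating factor}

In this subsection $P$ is a symmetric $n\times n$ matrix. Its minors are affine
along rank one lines, so they are annihilated by every $D_\zeta^2$. The converse
is also true.

\begin{lemma}\label{lem:minors}
A smooth function $\Phi(P)$ on a ball, with $D_u^2\Phi=0$ for all $u\in\R^n$, is
a linear combination of minors.
\end{lemma}

\begin{proof}
Let $\beta$ be the $k$th derivative of $\Phi$ at a point, a symmetric $k$-linear
form, and write $uv=\frac12(u\,\tp{v}+v\,\tp{u})$. Polarizing
$\beta(u^2,u^2,\dots)=0$ gives
\begin{equation}\label{eq:polar}
 \beta(uv,uw,\dots)=-\tfrac12\,\beta(u^2,vw,\dots).
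\end{equation}
The sum over permutations
\[
 \hat\beta(u_1,\dots,u_k;v_1,\dots,v_k)
   =\sum_g\sgn(g)\,\beta(u_1v_{g(1)},\dots,u_kv_{g(k)})
\]
is alternating in the $u$'s and in the $v$'s. When $v=u$, the identity
\eqref{eq:polar} removes an index from a nontrivial cycle of $g$. This changes
the sign of $g$ and costs a factor $-\frac12$. So each term is a positive
constant times $\beta(u_1^2,\dots,u_k^2)$, and
\[ \beta(u_1^2,\dots,u_k^2)=c_k\,\hat\beta(u;u) \]
for a constant $c_k$. For $k>n$ this shows that $\beta=0$. Thus $\Phi$ is a
polynomial, and we may expand it at the origin. Writing
$P=\sum_l\lambda_lu_l^2$, the Cauchy-Binet formula gives
\[
 \frac{\beta(P,\dots,P)}{k!}
 =c_k\sum_{|K|=k}\Bigl(\prod_{l\in K}\lambda_l\Bigr)\hat\beta(u_K;u_K)
 =c_k\sum_{|I|=|J|=k}\hat\beta(e_I;e_J)\det P_{I,J}. \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:factor}
Let $F(y,P)$ be smooth. Suppose that, at each of its zeros, $F'$ is definite and
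$D_\zeta^2F=0$ for all $\zeta\in\C^n$ with $D_\zeta F=0$. Then near each zero, a
nonvanishing multiple of $F$ is a linear combination of minors of $P$, with
coefficients smooth in $y$.
\end{proposition}

\begin{proof}
By the Leibniz rule
\begin{equation}\label{eq:leibniz}
 D_\zeta^2(\mu F)=\mu\,D_\zeta^2F+2\,D_\zeta\mu\,D_\zeta F+F\,D_\zeta^2\mu,
\end{equation}
the hypothesis does not depend on the choice of defining function. So, leaving
$y$ out of the notation, assume that
\[
 F=r-f(\bs,T),\qquad P=\begin{pmatrix}r&\tp{\bs}\\ \bs&T\end{pmatrix}.
\]
The derivatives of $F$ do not involve $r$, so the hypothesis now holds at every
point.

Fix a nonzero $v\in\R^{n-1}$. Let the subscript $s$ denote the derivative in
$\bs$ in the direction $v$, and the subscript $t$ the derivative $D_v$ in $T$.
For $\zeta=(\tau,v)$,
\[
 D_\zeta F=\tau^2-f_s\tau-f_t,\qquad
 D_\zeta^2F=-(f_{ss}\tau^2+2f_{st}\tau+f_{tt}).
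\]
Since $F'$ is definite, $f_s^2+4f_t<0$. So the first quadratic has two distinct
roots, and both are roots of the second. With $h=f_{ss}$, this means that
$D_\zeta^2F=-h\,D_\zeta F$, or
\begin{equation}\label{eq:2d}
 2f_{st}=-hf_s,\qquad f_{tt}=-hf_t.
\end{equation}
The first equation gives $2h_t=-h^2-h_sf_s$. Computing $f_{stt}$ from each
equation in turn,
\[ h^2f_s+\tfrac12h_sf_s^2=2f_{stt}=h^2f_s-2h_sf_t . \]
Thus $(f_s^2+4f_t)h_s=0$, and $f_{sss}=0$. As $v$ is arbitrary,
\[ f=\tp{\bs}\,G(T)\,\bs+(\text{terms affine in }\bs) \]
with $G$ symmetric, and $h=2\,\tp{v}Gv$. The part of the first equation
\eqref{eq:2d} that is linear in $\bs$ now reads
\begin{equation}\label{eq:riccati}
 (D_vG+Gv\,\tp{v}G)\,v=0.
\end{equation}

I claim that the 1-form $\gamma=\tr(G\,dT)$ is closed. The function
\[ R(w,v)=\tp{w}(D_vG)w+(\tp{w}Gv)^2 \]
is a quadratic form in each of $w$ and $v$, and
$d\gamma(D_v,D_w)=R(w,v)-R(v,w)$. By \eqref{eq:riccati}, $R$ is unchanged when a
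multiple of its second argument is added to its first. Hence
\[ \lambda^2R(w,v+\lambda w)=R(\lambda w,v+\lambda w)=R(v,v+\lambda w), \]
and the coefficient of $\lambda^2$ gives $R(w,v)=R(v,w)$. Rank one matrices span
the symmetric matrices, so $d\gamma=0$.

Integrating along rays, write $\gamma=d\log\mu$, with $\mu(T)$ smooth in the
parameters $y$. Then
\[
 D_\zeta\mu=\mu\,\tp{v}Gv=\tfrac12\mu h,\qquad D_\zeta^2\mu=\mu\,R(v,v)=0.
\]
By \eqref{eq:leibniz}, $D_\zeta^2(\mu F)=(-\mu h+\mu h)\,D_\zeta F=0$.
Lemma~\ref{lem:minors} applies to $\mu F$ for each $y$, and the coefficients in a
fixed basis of minors are smooth because $\mu F$ is.
\end{proof}

\subsection{Proof of the theorem}

Work modulo $\theta$. Call an $(n+1)$-form \emph{spatial}, in a given symplectic
basis $\eta^a,\eta_a$, if it equals $\eta^0\w\Psi_1$ with $\Psi_1$ a form in the
$\eta^i,\eta_i$. Equivalently, it is a sum $\sum A_{I,J}\,\eta_I\w\eta_{(J)}$,
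which restricts on the plane $P$ to
$\bigl(\sum A_{I,J}\det P_{I,J}\bigr)\eta_{(\varnothing)}$. Since
$\eta^0\w\eta_a\w\eta^a=\eta^0\w\eta_i\w\eta^i$, the Lefschetz decomposition in
the spatial variables gives two facts.
\begin{enumerate}
\item[(a)] The primitive part of a spatial form is spatial: replace $\Psi_1$ by
its primitive part.
\item[(b)] A primitive form $\eta^0\w(\Psi_1+\eta_0\w\Psi_2)$ divisible by
$\eta^0$ is spatial: primitivity gives $\eta_i\w\eta^i\w\Psi_2=0$, so $\Psi_2=0$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$(3)\Rightarrow(4)$. By \eqref{eq:b2} and Lemma~\ref{lem:time}, $M$ has an
equation $F(y,p_{ij})=0$ with $(F'_{ij})$ definite. By Lemma~\ref{lem:hessian},
$F$ satisfies the hypothesis of Proposition~\ref{prop:factor}.

$(4)\Rightarrow(3)$. Change the sign of $\Phi$ if necessary, and take the
parabolic coframing with $S=0$, $B=\diag(1,B_1)$ and $\Phi'=\tp{B}EB$. By
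\eqref{eq:piphi}, $\xi_i^0=0$ on the fibers. By Lemma~\ref{lem:hessian},
$-2V(z)=D_\zeta^2\Phi=0$ for null $z$.

$(4)\Rightarrow(2)$. Keep this coframing. By (a), there is a primitive spatial
form $\Psi$ on $N$ that restricts to $\Phi\,\eta_{(\varnothing)}$ on each plane.
It is divisible by $\omega^0=\eta^0$, so by (b) it is also spatial in the basis
$\omega^a,\theta_a$:
\[
 \Psi\equiv c\,\omega_{(\varnothing)}+c^{ij}\,\theta_i\w\omega_{(j)}+\cdots .
\]
Primitivity makes $c^{ij}$ symmetric. On the nearby plane $P+Q$ we have
$\theta_a=(BQ\,\tp{B})_{ab}\,\omega^b$, while
$\Phi(P+Q)=(BQ\,\tp{B})_{ii}+O(Q^2)$. Hence $c=0$ and
$c^{ij}=\det(B)\,\delta^{ij}$, so $\Upsilon=\Psi/\det B$ has the required shape.
The congruence holds because $d\Psi$, being an $(n+2)$-form on $N$, lies in the
ideal of $\theta$ and $d\theta$.

$(2)\Rightarrow(1)$. Let $\Upsilon_0$ be the primitive part of $\Upsilon$. It is
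spatial by (a). Its leading term is still $\theta_i\w\omega_{(i)}$, since that
term is primitive and the decomposition respects degree in the $\theta_a$.
Contracting the congruence for $d\Upsilon$ with vectors tangent to a fiber gives
$\delta\Upsilon_0=\kappa\,\Upsilon_0$ for a 1-form $\kappa$. So $\Upsilon_0$ is a
multiple of a primitive, nowhere zero form $\Psi$ on $N$.

This form is divisible by $\omega^0$. Suppose that also
$(a_i\omega^i+b^a\theta_a)\w\Upsilon_0=0$. The terms of degree one in the
$\theta_a$ give $a_i=0$. Those of degree two then give
$b^a\theta_a\w\theta_i=0$ for every $i$, so $b^a=0$ because $n\ge2$. Thus
$\{\theta,\Psi\}$ is quasi-parabolic, and its prolongation contains the planes of
$M$. On a nearby plane $\theta_a=Q_{ab}\,\omega^b$, the form $\Upsilon_0$
restricts to $(Q_{ii}+O(Q^2))\,\omega_{(\varnothing)}$. So the prolongation is a
smooth hypersurface there, and $M$ is open in it.

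$(1)\Rightarrow(4)$. Since $\I$ determines $N$, the Monge-Amp\`ere system lives
on $N$. Complete $\eta^0$ to a contact coframing. By (b), the prolongation is
given by an equation $\Phi=0$, where $\Phi$ is a combination of spatial minors.
Through any point of $M$ there is a rank one line transverse to $M$. On this line
$\Phi$ is affine, and it is not identically zero because $M$ is open in
$\{\Phi=0\}$. Hence $\Phi'\ne0$ on $M$, and \eqref{eq:symbol} with $F=\Phi$ shows
that $(\Phi'_{ij})$ is definite.
\end{proof}

\begin{remark}\label{rem:n=1}
For $n=1$, where \cite{M} defers to \cite{BG}, the conditions must be adjusted:
(3) always holds, and no 2-form has just one divisor up to scale. Drop the
uniqueness of $\eta^0$ from the definition of quasi-parabolic. The proof of
$(1)\Rightarrow(4)\Rightarrow(2)\Rightarrow(1)$ then stands. Now
$\Upsilon=\pm\theta_1\w\omega^0$, and \eqref{eq:frame} gives
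\[
 \delta(\theta_1\w\omega^0)=(\phi_0^0-\phi_1^1)\,\theta_1\w\omega^0
 +\xi_1^0\,(\theta_1\w\omega^1-\theta_0\w\omega^0)
 +\sigma^{00}\,\theta_0\w\theta_1 .
\]
So the theorem holds for $n=1$, with (3) replaced by the existence of a coframing
in which $\xi_1^0=\sigma^{00}=0$ on the fibers.
\end{remark}

\section{The Goursat Invariants}\label{sec:Goursat}

Lemma~\ref{lem:time} also shortens the proof of \cite[Theorem~5.3]{M}, which is
stated there for analytic systems. Suppose that $\xi_i^0\equiv0\pmod\J$, and
write
\[
 \xi_i^0\equiv a_{ij}\,\omega^j\pmod{\theta,\theta_a,\omega^0},\qquad
 \pi_{ii}\equiv c\,\theta_0\pmod{\theta,\theta_k,\omega^a}.
\]
The skew part $\hat a_{ij}$ of $a_{ij}$ is the \emph{extended Goursat invariant}.
Up to a constant factor, $g=c-a_{ii}$ is the \emph{classical} one. From
$d^2\theta=0$ we get $d\omega^0\equiv\xi_i^0\w\omega^i$ modulo
$\theta,\theta_a,\omega^0$. So $\hat a_{ij}=0$ exactly when $d\omega^0$ vanishes
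modulo these forms.

\begin{theorem}
For a parabolic system with $n\ge3$, the following are locally equivalent.
\begin{enumerate}
\item The primary Monge-Amp\`ere invariants and the $\hat a_{ij}$ vanish, and $g$
is nowhere zero.
\item Some parabolic coframing has $\xi_i^0\equiv0\pmod{\theta,\theta_a,\omega^0}$,
$\pi_{ii}=\theta_0$ and $d\omega^0\equiv0\pmod{\omega^0}$.
\item $M$ is equivalent to an evolutionary equation $p_0=H(x^a,u,p_i,p_{ij})$
with $H'$ positive definite.
\end{enumerate}
\end{theorem}

McMillan lists one more condition, which lies between (2) and (1).

\begin{proof}
Clearly (2) implies (1). Given (3), take $\eta^a=dx^a$, $\eta_a=dp_a$, $S=0$ and
$\pi=B\,dP\,\tp{B}$, where $B=\diag(1,B_1)$ and $\tp{B_1}B_1=H'$. Then
$\xi_i^0=0$, $\omega^0=dx^0$ and $c=1$. Adding to $\pi_{ab}$ multiples of
$\theta,\theta_k$ and a term $h_{abc}\omega^c$, with $h$ symmetric, arranges
$\pi_{ii}=\theta_0$. This is (2).

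Assume (1). Apply Lemma~\ref{lem:time} in a contact coframing pulled back along a
section, so that $P=0$ and $B$ is the identity on that section. Modulo $\theta$
and $\eta^0$, write
\[
 d\eta^0\equiv\eta_0\w(b^i\eta_i+b_i\eta^i)+K_{ij}\,\eta^i\w\eta^j
  +L^i_j\,\eta_i\w\eta^j+W^{ij}\,\eta_i\w\eta_j,
\]
with $K,W$ skew. Since $\hat a_{ij}=0$, this vanishes on substituting
$\eta_a=p_{aj}\eta^j$ at any point of the fiber. The $p_{0j}$ are unconstrained,
so with $P_1=(p_{ij})$,
\[
 b^ip_{ij}+b_j=0,\qquad K+\operatorname{skew}(P_1L)+P_1WP_1=0 .
\]
Expand along curves in the fiber through $P=0$. Their velocities $Q$ are
arbitrary traceless symmetric matrices. We find that $b_j$, $b^i$ and $K$ vanish,
and that $QL$ is always symmetric. As $n\ge3$, taking $Q=e_ie_j$ with $i\ne j$
shows that $L$ is a scalar $\nu$. Then $QWQ=0$ for all $Q$, so $W=0$.

Thus $\alpha=\eta^0+\nu\theta$ satisfies $d\alpha\equiv\kappa\w\theta\pmod\alpha$
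for some $\kappa$. Differentiating gives $\kappa\w d\theta\equiv0$, and hence
$\kappa\equiv0$, modulo $\theta,\alpha$. So $\alpha$ is a multiple of some
$dx^0$. Pfaff's theorem, with $x^0$ as a parameter, gives coordinates in which a
multiple of $\theta$ is $du-p_a\,dx^a$. After a linear symplectic change of the
$x^i,p_i$, we may use $\eta^a=dx^a$, $\eta_a=dp_a$ as contact coframing. By
Lemma~\ref{lem:time}, $M$ is then given by $F(x^a,u,p_a,p_{ij})=0$, and
$B_i^0=S^{0a}=0$.

Finally, compute $d\theta_i$ modulo $\theta,\theta_k,\omega^0$, once from the
structure equations and once from \eqref{eq:BS}. Comparison gives
\[
 \pi_{ij}-a_{ij}\,\theta_0\equiv(B\,dP\,\tp{B})_{ij}
 \pmod{\theta,\theta_k,\omega^a}.
\]
By \eqref{eq:symbol} and $dF=0$, the trace of this is
$\rho\,g\,\theta_0\equiv-F_{p_0}\,dp_0$. So $F_{p_0}\ne0$, and we may solve for
$p_0$. Reversing the sign of $x^0$ if necessary makes $H'$ positive.
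\end{proof}

\end{document}
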